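# How far entanglement spreads from a Bell pair in the anisotropic XY chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two neighboring spins of an infinite XY chain in a transverse field $h$ are prepared in a Bell state, and the other spins form a polarized environment. We study the largest distance $R$ at which two spins are ever entangled. We prove that $R$ is finite if and only if the anisotropy $\gamma$ is nonzero, and we find how it diverges as $\gamma\to0$. For generic Bell phases it grows as $\gamma^{-2}\ln(1/\gamma)$ above the critical field, as $\gamma^{-12/7}$ at the critical field, and as $\gamma^{-1}\ln(1/\gamma)$ below it. All three prefactors are exact. For the Ising chain in a strong field, $R\sim\frac{\pi}{2}h^2\ln h$. Above the critical field the environment reaches this distance by itself. At and below it, the most distant entangled spins lie on the two fronts emitted by the Bell pair.

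## I. INTRODUCTION

An environment can carry away the entanglement of a small system, and it can also destroy it. The XY chain shows both effects. Amico et al. [1] expressed the evolution of a Bell pair in this chain through Pfaffians. They solved the isotropic case with Bessel functions and observed that anisotropy both creates pairwise entanglement and suppresses its propagation. In finite chains, a field is known to restore part of the transfer [2].

The range of pairwise entanglement has been studied for ground states near a factorizing field [3] and after field ramps [4]. Exact separability at large distance, which follows from closeness to a full-rank product state [5], was recently proved for thermal and gapped states [6]. Related questions about weakly excited magnets are treated in [7]. For homogeneous quenches, the asymptotics of block entropies [8] and the damping of spin correlations [9] are known at fixed couplings.

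Saghafi, Shadman, Hosseini Lapasar and Mahdavifar [10] treated the Bell pair as an open system. They plotted the concurrence of three nearest-neighbor pairs, in the system, on its edge and in the environment, for four anisotropies. They found that entanglement appears outside the system only under certain conditions, with a change of behavior near $h=1$.

Here we keep their model and initial state, but consider all pairs of spins at all times. We determine how far entanglement can reach and prove that $h=1$ separates different laws for this distance. To our knowledge, neither these laws nor the finiteness of the range uniformly in time has been obtained before.

Section II sets up the model. Section III states and proves the results, and Sec. IV concludes. Five lemmas are proved in the Appendix.

## II. THE MODEL

On the infinite chain, with exchange $J=1$,
$$
\mathcal H=-\sum_l\left[(1+\gamma)S^x_lS^x_{l+1}+(1-\gamma)S^y_lS^y_{l+1}+hS^z_l\right].
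$$
The initial state is $\Psi=2^{-1/2}(S_0^++e^{i\phi}S_1^+)|0\rangle$, where $|0\rangle$ has all spins down. Let $C_{ij}(t)$ be the concurrence of sites $i<j$, and put $r=j-i$. The *entanglement range* is
$$
R=\sup\{\,j-i:\ C_{ij}(t)>0\text{ for some }t\ge0\,\}.
$$
A rotation about $z$ reverses $\gamma$. A sublattice rotation followed by complex conjugation reverses $h$ and preserves $\cos^2\phi$. We therefore take $\gamma,h\ge0$.

An unmarked $\int$ means $\int_{-\pi}^{\pi}dk/2\pi$, and $u_x=\int e^{ikx}u(k)$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constant factors, and $\sim$ means that the ratio tends to one.

The Jordan–Wigner fermions [11] evolve as $a_x(t)=\sum_y(u_{x-y}a_y+w_{x-y}a_y^\dagger)$, where
$$
u=\cos\varepsilon t+i\cos\theta\sin\varepsilon t,\qquad w=-\sin\theta\sin\varepsilon t,
$$
$$
\varepsilon\cos\theta=\xi=h+\cos k,\qquad \varepsilon\sin\theta=\delta=\gamma\sin k,\qquad\varepsilon\ge0.
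$$
Write $\Psi=a^\dagger(f)|0\rangle$ with $f(k)=(1+e^{i(\phi-k)})/\sqrt2$. Define
$$
\psi=uf,\quad p_x=|\psi_x|^2,\quad m=w^2,\quad n=\int w^2,
$$
$$
g=uw=\tfrac i4\sin\theta\left[(1+\cos\theta)e^{2i\varepsilon t}-(1-\cos\theta)e^{-2i\varepsilon t}-2\cos\theta\right].\tag{1}
$$
Thus $\psi$ is the wave emitted by the Bell pair. The environment creates pairs with amplitude $g$ and has excitation density $n$.

By parity, the two-spin state has the X form, and [1,12]
$$
C_{ij}=2\max\{0,\ |Z|-\sqrt{X^+X^-},\ |F|-\sqrt{Y^+Y^-}\}.\tag{2}
$$
Here $Z=\langle S_i^+S_j^-\rangle$, $F=\langle S_i^-S_j^-\rangle$, and $X^+$ is the probability that both spins are up. If $n_x$ is the probability that spin $x$ is up, then $Y^+=n_i-X^+$, $Y^-=n_j-X^+$ and $X^-=1-n_i-n_j+X^+$.

Let $d_x$ be the one-particle vector $(w_{x-y})_y$. Then $\|d_x\|^2=n$ and $\langle d_i,d_j\rangle=m_r$. Writing $\wedge$ for Slater determinants,
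$$
\begin{aligned}
\Phi_x&:=a_x(t)\Psi=\psi_x|0\rangle+d_x\wedge f,\\
\Phi_{ij}&:=a_i(t)a_j(t)\Psi=(\psi_jd_i-\psi_id_j+g_rf)+d_i\wedge d_j\wedge f.
\end{aligned}\tag{3}
$$
Let $I$ be the set of $\ell=r-1$ sites between $i$ and $j$, and let $\Pi$ be its fermion parity at time $t$. Then
$$
n_x=n+p_x-|\langle f,d_x\rangle|^2,\quad X^+=\|\Phi_{ij}\|^2,\quad Z=\langle\Phi_i,\Pi\Phi_j\rangle,\quad F=-\langle\Psi,\Pi\Phi_{ij}\rangle.\tag{4}
$$

The string $\Pi$ is absent for nearest neighbors but is decisive at large distance. It is controlled by the covariance of the evolved vacuum, a Hermitian unitary operator with symbol
$$
\Gamma(k)=e^{it\mathsf H}\sigma_ze^{-it\mathsf H},\qquad \mathsf H=\xi\sigma_z-\delta\sigma_y .
$$
The entries of $\Gamma-\sigma_z$ are $\mp2m$, $-2g$ and $-2\bar g$, and its norm is $2|w|$.

Let $P$ project on $I$, and let $\nu_1\le\dots\le\nu_{2\ell}\le1$ be the singular values of $\Gamma_I=P\Gamma P$. By Wick's theorem, $D=\langle0|\Pi|0\rangle$ satisfies $D^2=\prod_\alpha\nu_\alpha$. We also put
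$$
W=(1-P)\Gamma P,\qquad E=\tfrac14\operatorname{tr}W^*W=\tfrac14\sum_\alpha(1-\nu_\alpha^2).
$$

## III. RESULTS

**Theorem 1.** For every $h$ and $\phi$, the range $R$ is finite if and only if $\gamma\ne0$.

**Theorem 2.** Put $\eta=\gamma/\max(1,h)$ and $L=\ln(1/\eta)$.

(a) Fix $h_0>1$ and $\gamma_0>0$. As $\eta\to0$ with $h\ge h_0$ and $0<\gamma\le\gamma_0$, for every $\phi$,
$$
R=\frac{\pi\,[\,L-\ln L+O(1)\,]}{3\gamma^2\left(h\ln\frac{h+1}{h-1}-2\right)} .
$$

(b) Let $h=1$ and $\cos\phi\ne0$. As $\gamma\to0$,
$$
R\sim\left[2^{4/3}\sqrt\pi\,a_*^2\left(\sqrt{1+\cos^2\phi}-1\right)\right]^{6/7}\gamma^{-12/7},
$$
where $a_*=\max_{\mathbb R}|\mathrm{Ai}|\approx0.5357$.

(c) Fix $0\le h<1$ and $\cos\phi\neq0$. As $\gamma\to0$,
$$
R\sim\frac{\pi}{12\ln2\,\sqrt{1-h^2}}\;\frac{\ln(1/\gamma)}{\gamma}.
$$

In (b) and (c), entangled pairs with $j-i\sim R$ satisfy $i\sim-t$ and $j\sim t$.

Part (a) includes any fixed anisotropy in a strong field. For $\gamma=1$ it gives $R=\frac\pi2h^2[\ln h-\ln\ln h+O(1)]$.

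### A. Tests for entanglement

**Lemma 1.** There is an absolute integer $N_0$ such that $D_*=(\prod_{\alpha>N_0}\nu_\alpha)^{1/2}$ satisfies
$$
|Z|\lesssim D_*\sqrt{n_in_j},\qquad |F|\lesssim D_*\sqrt{X^+},\qquad D_*\lesssim e^{-E}.
$$

**Lemma 2.** For $\gamma\le\gamma_0$ there are $c_0,C>0$, independent of $h$, such that $C_{ij}(t)=0$ whenever $r\ge C$, $t\le c_0r$ and $\min(n,1-n)\ge C\min(1,t^2)e^{-r/4}$.

Call $k$ *regular with scale $\lambda$* if the following hold:

- On $[k,k+\lambda]$, $\varepsilon'$ stays within a factor $2$ of $\varepsilon'(k)$, and $|\theta'|\le|\sin\theta(k)|/2\lambda$.
- The number $\lambda\min(|\varepsilon'(k)|t,\ell)$ exceeds a large absolute constant.

**Lemma 3.** Every regular $k$ gives $n-|m_r|\gtrsim\lambda\sin^2\theta(k)$. Moreover,
$$
E\gtrsim\int_{\rm regular}\sin^2\theta\,\min(|\varepsilon'|t,\ell)\,dk.
$$

Put $Q=n(n+p_i+p_j)+|g_r|^2$. Equations (3) and (4) give $X^+\le3Q$ and $|Z-D\bar\psi_i\psi_j|\le2\sqrt Q$. Hence
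$$
|D\psi_i\psi_j|>4\sqrt Q\quad\Longrightarrow\quad C_{ij}>0.\tag{5}
$$

Call a limit *dilute* if $n\to0$, $\sup_xp_x\to0$, $\sup_x|w_x|^2+|g_r|^2=o(n)$, and $|m_r|\le(1-c)n$ for some $c>0$. The Gram matrix of $d_i/\sqrt n$, $d_j/\sqrt n$ and $f$ is then bounded below by a positive constant. Therefore
$$
X^+\asymp Q,\qquad X^-\to1,\qquad Y^+Y^-\sim n_in_j\sim(n+p_i)(n+p_j).
$$
If also $m_r=o(n)$, then $X^+\sim Q$. In a dilute limit, Lemma 1 and (2) give a constant $c_1>0$ such that
$$
D_*^2B\le c_1\quad\Longrightarrow\quad C_{ij}=0,\qquad B:=1+\frac{\min(p_i,p_j)}n+\frac{|g_r|^2}{n^2}.\tag{6}
$$

We use two van der Corput estimates [13]. Let $V$ be the supremum plus the total variation of an amplitude.

- Its integral against $e^{i(kx+t\omega(k))}$ is $O(Vt^{-1/3})$, uniformly in $x$, if $|\omega''|+|\omega'''|\gtrsim1$.
- The integral is $O(V/\Lambda)$ if the derivative of the full phase has modulus at least $\Lambda$.

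Our dispersion relations are algebraic of bounded degree in $e^{ik}$. They and their derivatives therefore have boundedly many monotone pieces, as these estimates require.

At $\gamma=0$ the emitted wave is $\psi^0_x=2^{-1/2}e^{iht}i^x[J_x(t)-ie^{i\phi}J_{x-1}(t)]$. Uniform Bessel asymptotics [14] give, as $t\to\infty$,
$$
|\psi_x^0|^2=(2/t)^{2/3}\left[(1\pm\sin\phi)\,\mathrm{Ai}^2\!\big((2/t)^{1/3}(|x|-t)\big)+o(1)\right],\tag{7}
$$
where $\pm$ is the sign of $x$. They also give $|\psi^0_x|^2\lesssim1/t$ when $\big||x|-t\big|\gtrsim t$.

### B. Finite range

*Proof of Theorem 1.* For $\gamma=0$ we have $C_{ij}=2|\psi_i^0\psi_j^0|$ [1], so $R=\infty$.

For $\gamma>0$, the dispersion is constant only at $\gamma=1$, $h=0$. There the terms of $\mathcal H$ commute and observables spread by one site. Spins with $r\ge4$ are then always uncorrelated.

In all other cases $\varepsilon$ is piecewise analytic and $\varepsilon''$ has finitely many zeros. Apply van der Corput's estimate away from the exceptional points, and the Riemann–Lebesgue lemma to the static parts of $g$ and $m$. As $\min(t,r)\to\infty$, this gives
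$$
\sup_x(|\psi_x|+|w_x|)+|g_r|+|m_r|\to0,\qquad n\to\tfrac12\int\sin^2\theta\in(0,\tfrac12].
$$
Thus $X^\pm$ and $Y^\pm$ have positive limits. Lemma 3 gives $E\to\infty$, so $Z,F\to0$ by Lemma 1. Hence there is a $t_0$ such that $C_{ij}=0$ whenever $t,r\ge t_0$.

For $t>0$ we have $0<n<1$, and $n\sim\gamma^2t^2/2$ as $t\to0$. So $\min(n,1-n)\gtrsim t^2$ on $[0,t_0]$. Lemma 2 covers these times once $r$ is large. ∎

We turn to Theorem 2. In each of its cases there is a fixed interval of momenta on which $|\sin\theta|\gtrsim\eta$ and $|\varepsilon'|\asymp1$. Thus $\eta^2\min(1,t^2)\lesssim n=o(1)$. All distances considered below exceed $1/\eta$, so by Lemma 2 **we may assume $t\ge c_0r$**. Van der Corput's estimate, away from the zeros of $\xi$, then gives $\sup_xp_x\to0$.

### C. Above the critical field

*Proof of Theorem 2(a).* The functions $\theta$ and $\varepsilon-\xi$ are $O(\eta)$ together with their derivatives, and $\varepsilon'=-(1+O(\eta))\sin k$. For $r\ge\eta^{-2}$, van der Corput's estimate and Lemma 3 give
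$$
n\asymp n-|m_r|\asymp\eta^2,\qquad E\gtrsim\eta^2r,
$$
$$
p_x\lesssim t^{-2/3},\qquad |w_x|\lesssim\eta t^{-1/3},\qquad |g_r|\lesssim\eta(t^{-1/3}+r^{-2}).
$$
The limit is dilute, and $B\lesssim1+\eta^{-2}t^{-2/3}$.

We need $E$ more precisely when $r\lesssim\eta^{-2}L$ and $t\le\eta^{-3}$. Equation (A3) of the Appendix gives
$$
E=\frac12\int\frac{\delta^2}{\xi^2}\min(2t|\sin k|,r)+o(1).\tag{8}
$$
For $2t=r$ the main term is $\kappa r$, where
$$
\kappa=\frac{\gamma^2}2\int\frac{|\sin k|^3}{(h+\cos k)^2}=\frac{\gamma^2}\pi\left(h\ln\frac{h+1}{h-1}-2\right)\asymp\eta^2 .
$$

*Upper bound.* Let $3\kappa r\ge L-\ln L+K$, with $K$ a large constant. Then $E\gtrsim L$. If $t\ge\eta^{-3}$, then $B$ is bounded and (6) applies. It also applies if $\eta^2r/L$ exceeds a large constant. Otherwise (8) holds, and there are two cases.

If $2t\ge r-\eta^{-2}$, then $E\ge\kappa r-O(1)$ and $t\gtrsim\eta^{-2}L$. Hence $e^{-2E}B\lesssim e^{-2K/3}$, and (6) applies.

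If $2t<r-\eta^{-2}$, the phases $kr\pm2\varepsilon t$ have derivative $\gtrsim\eta^{-2}$. So do the phases $kx\pm\varepsilon t$, in modulus, for whichever $x\in\{i,j\}$ has $|x|\ge r/2$. Thus $|g_r|\lesssim\eta^3$ and $\min(p_i,p_j)\lesssim\eta^4$. Again $B$ is bounded and (6) applies.

*Lower bound.* Take $r=\lfloor(L-\ln L-K)/3\kappa\rfloor$ and $t=r/(2\max|\varepsilon'|)$. The contribution of the first term of (1) to $g_r$ has exactly one stationary point. It is cubic and lies near $k=\pi/2$, so it contributes a term of size $\asymp\eta t^{-1/3}$. The other terms contribute $O(\eta^3t^{-1/3}+\eta r^{-2})$.

Since $1-\nu_\alpha^2\le\|\Gamma-\sigma_z\|^2\lesssim\eta^2$, we have $\ln|D|=-(1+O(\eta^2))E=-\kappa r+o(1)$. Therefore $|Dg_r|\gtrsim e^{K/3}\eta^2$, which exceeds $3n$ for large $K$.

Now translate the pair far from the origin at fixed $r$ and $t$. Its state tends to that of the evolved vacuum. There $a_i(t)a_j(t)|0\rangle=g_r|0\rangle+d_i\wedge d_j$, so $|F|\ge|Dg_r|-n>2n$, while $Y^\pm\le n$. The pair is entangled. ∎

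### D. At the critical field

*Proof of Theorem 2(b).* Put $q=\pi-k$, taken in $[-\pi,\pi]$. Let $r\ge\beta\gamma^{-12/7}$ with any fixed $\beta>0$.

From $\sin^2k\le2\xi$ we get $0\le\varepsilon-\xi\le\gamma^2$ and $|\sin\theta|(|\varepsilon'|+|\xi'|)\lesssim\gamma$. The formulas for $u$ and $w$ then give
$$
|w|\lesssim\min(1,\gamma\sqrt t,\gamma/|q|),\qquad |w'|+|g'|\lesssim\gamma t.\tag{9}
$$
In particular $|w_x|,|g_r|\le\int|w|\lesssim\gamma L$.

For $\gamma\le q\le1$ we have $\sin\theta\asymp\gamma/q$, $|\theta'|\asymp\gamma/q^2$ and $|\varepsilon'|\asymp q$. Lemma 3 can thus be used with $\lambda=cq$. Taking $q$ to be a large multiple of $\max(\gamma,t^{-1/2})$, and using (9) for the upper bound, we find
$$
n\asymp n-|m_r|\asymp\gamma^2\min(t,\gamma^{-2})^{1/2}.
$$
So the limit is dilute.

Also $\int|u-e^{i\varepsilon t}|\lesssim\gamma$, and $t(\varepsilon-\xi)$ has variation $O(\gamma^2t)$. Van der Corput's estimate gives
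$$
\psi_x=\psi_x^0+O(\gamma+\gamma^2t^{2/3}).\tag{10}
$$

*Late times, $t\ge\gamma^{-2}L^{-1/2}$.* The momenta $\gamma^{1/2}\le q\le\gamma^{1/3}$ are regular and satisfy $q\gamma^{-2}L\le\ell$. Lemma 3 gives $E\gtrsim L\min(\gamma^2t,L)$.

If $t\ge\gamma^{-2}L$, then $E\gtrsim L^2$, while $B$ is at most a power of $1/\gamma$. Otherwise (10) gives $p_x\le n$, so $B\lesssim L^{5/2}$, while $E\gtrsim\sqrt L$. In both cases (6) gives $C_{ij}=0$.

*Early times, $t\le\gamma^{-2}L^{-1/2}$.* Now $\sup|w|\to0$ and $\psi_x=\psi_x^0+o(t^{-1/3})$. Substituting $q=y/\sqrt t$ and using dominated convergence,
$$
n\sim\frac{2\gamma^2\sqrt t}\pi\int_{-\infty}^\infty\frac{\sin^2(y^2/2)}{y^2}\,dy=\gamma^2\sqrt{2t/\pi}.\tag{11}
$$

We first show that $m_r$ and $g_r$ are $o(n)$. Integration by parts gives $|m_r|\lesssim\gamma^2tL/r=o(n)$.

For $g_r$, split the integral smoothly at $|q|\asymp q_0=r^{1/2}t^{-2/3}$. Integration by parts bounds the inner piece by $O((\gamma tq_0+\gamma/q_0)/r)$. In the outer piece, use (1) and absorb $e^{\pm2it(\varepsilon-\xi)}$ into the amplitudes. These have variation $O(\gamma/q_0)$, so this piece is $O(\gamma q_0^{-1}(t^{-1/3}+r^{-1}))$. Since $t\le r^3$,
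$$
|g_r|/n\lesssim\gamma^{-1}t^{-1/6}r^{-1/2}\lesssim\gamma^{1/7}.
$$

Next we localize $g$. By (9),
$$
\int|g(k+y)-g(k)|^2\lesssim\min(\gamma^2t^2y^2,\ \gamma^2ty,\ n),
$$
and the same holds for $m$. Integrating against $dy/y^2$ gives
$$
E\lesssim\sum_x|x|\,(|g_x|^2+|m_x|^2)\lesssim\gamma^2t\ln t.\tag{12}
$$
Hence all but $o(n)$ of $\sum_x|g_x|^2$ lies in $|x|\le t^{3/5}=o(r)$. A window of this length carries only $O(t^{3/5-2/3})=o(1)$ of the weight of $\psi$.

We can now evaluate $Z$ and $F$. Conjugation by $\Pi$ sends $a^\dagger(\chi)$ to $a^\dagger(A\chi)$ plus an annihilation operator of norm at most $2\sup|w|\,\|\chi\|$. Here
$$
A=\bar u(1-2P)u+w(1-2P)w .
$$
Move $\Pi$ through the state with more particles. For boundedly many unit vectors this gives
$$
\langle\chi_1\wedge\dots\wedge\chi_a,\ \Pi\,\chi'_1\wedge\dots\wedge\chi'_b\rangle=\delta_{ab}\,D\det\langle\chi_\alpha,A\chi'_{\alpha'}\rangle+o(1).
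$$
We have $uf=\psi$ and $(ud_j)_x=g_{j-x}$. The localization just proved therefore gives $\langle d_i,Ad_j\rangle=o(n)$ and $\langle f,Ad_x\rangle=o(\sqrt n)$. By (3) and (4),
$$
Z=D\bar\psi_i\psi_j+o(\sqrt Q),\qquad F=o(\sqrt Q),\qquad X^+\sim Q\sim n(n+p_i+p_j).
$$
The $F$ branch of (2) is negative. The pair is thus entangled exactly when
$$
D^2p_ip_j>(1+o(1))\,n(n+p_i+p_j).\tag{13}
$$

Condition (13) requires $p_i,p_j\gtrsim n$, and hence $t^{-2/3}\gtrsim\gamma^2\sqrt t$. This forces $t\asymp r\asymp\gamma^{-12/7}$. At such times (12) gives $E\to0$, so $D^2\to1$. By (7), the two sites must then lie on opposite fronts, and $r\sim2t$.

The ratio $p_ip_j/(n+p_i+p_j)$ increases in both $p_i$ and $p_j$. The best choice therefore puts both sites at the maximum of $\mathrm{Ai}^2$. Using (11), set
$$
z=\frac{n}{(2/t)^{2/3}a_*^2}\sim\frac{\gamma^2r^{7/6}}{2^{4/3}\sqrt\pi\,a_*^2}.
$$
Then (13) becomes $z^2+2z<\cos^2\phi+o(1)$. The threshold is $z=\sqrt{1+\cos^2\phi}-1$, which gives both bounds on $R$. ∎

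### E. Below the critical field

Put $v=\sqrt{1-h^2}$, $\cos k_F=-h$ and $q=(|k|-k_F)/\gamma$. At fixed $q$,
$$
\varepsilon\sim v\gamma\sqrt{1+q^2},\qquad \sin^2\theta\to\frac1{1+q^2},\qquad |\varepsilon'|\to\frac{v|q|}{\sqrt{1+q^2}}.
$$
Also $|\tan\theta|\lesssim1/|q|$ for all $k$. Pair creation is resonant near $\pm k_F$, so the string cannot be treated perturbatively. Its decay rate is now $\kappa=(2\ln2/\pi)\,v\gamma$.

**Lemma 4.** Let $\gamma\to0$ with $\gamma\ell\asymp L$. If $t/\ell\to\infty$, then $E\ge(\frac12-o(1))\gamma\ell$. If $t/\ell\to\frac12$, then for an absolute constant $C$,
$$
\ln D_*\le-(1-o(1))\kappa\ell,\qquad \ln|D|\ge-(1+o(1))\kappa\ell+C\ln\nu_1 .
$$

The next lemma provides times at which $D$ stays away from its zeros.

**Lemma 5.** Let $s_0\asymp L$. For small $\gamma$ there is a time $t$ with $v\gamma t\in[s_0,s_0+1]$ such that $\nu_1\gtrsim L^{-4}$ for all $\ell\ge2t$.

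*Proof of Theorem 2(c).* Let $\gamma r\gtrsim L$. Lemma 3 on $1\le q\le2$, together with $\int\sin^2\theta\lesssim\gamma$, gives $n\asymp n-|m_r|\asymp\gamma$ and $E\gtrsim\gamma r$. Also $|w_x|,|g_r|\lesssim\gamma L$. The limit is dilute.

Remove the momenta within $\gamma^{1/3}$ of $\pm k_F$. On the rest, the second and third derivatives of $\varepsilon-|\xi|$ are $O(\gamma^{2/3})$. Van der Corput's estimate gives $|\psi_x|\lesssim\gamma^{1/3}$, so
$$
B\lesssim\gamma^{-1/3},\qquad Q\lesssim\gamma^{5/3}.
$$
Finally, $|u-e^{i\xi t}|\lesssim\gamma t/(1+|q|)$ implies
$$
\psi_x=\psi^0_x+O(\gamma L^2)\qquad\text{for }\gamma t\lesssim L.\tag{14}
$$

*Upper bound.* Consider a sequence of entangled pairs with $\gamma\to0$ and $6\kappa r\ge(1-o(1))L$. By (6), $D_*\gtrsim\gamma^{1/6}$, and so $E\le L/6+O(1)$. This forces $\gamma r\asymp L$.

Since $\frac12>2\ln2/\pi$, the first part of Lemma 4 excludes $t/r\to\infty$ along any subsequence. Thus $t\asymp r$.

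Suppose one of the sites stayed a distance $\gtrsim t$ from both fronts. Then (14) would give $\min(p_i,p_j)\lesssim n$ and $B\lesssim L^2$. As $E\gtrsim L$, this contradicts (6). Hence $i\sim-t$ and $j\sim t$.

The second part of Lemma 4 now applies. With $D_*\gtrsim\gamma^{1/6}$ it gives $6\kappa r\le(1+o(1))L$.

*Lower bound.* Fix $\beta\in(0,1)$. Use Lemma 5 to choose $t\sim(1-\beta)L/12\kappa$, and take $j=-i=\lceil t\rceil+1$. Lemma 4 gives $|D|\ge\gamma^{(1-\beta)/6+o(1)}$.

Since $\cos\phi\ne0$, (7) and (14) give $|\psi_i\psi_j|\asymp t^{-2/3}$. Therefore
$$
|D\psi_i\psi_j|\ge\gamma^{5/6-\beta/6+o(1)}\gg\sqrt Q ,
$$
and the pair is entangled by (5). Letting $\beta\to0$ gives $R\sim L/6\kappa$. ∎

## IV. CONCLUSION

Any anisotropy confines pairwise entanglement to a finite distance for all time, and the field decides what sets that distance.

Above the critical field, pairs created by the environment already reach the full range, to the accuracy of Theorem 2(a). At the critical field, the Bell pair's fronts decay as $t^{-2/3}$ and are overtaken by a background growing as $\gamma^2\sqrt t$. This balance produces the exponent $12/7$. Below the critical field, resonantly created excitations dephase the two fronts through the Jordan–Wigner string.

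We have not treated the crossover near $h=1$. Nor have we found the asymptotics for $\cos\phi=0$ and $h\le1$, where one of the two fronts is suppressed.

## APPENDIX

### 1. Proof of Lemma 1

For a finite-dimensional real space $V$ of Majorana fields, let $\Pi_V$ be the product of an orthonormal basis. Wick's theorem gives $|\langle0|\Pi_V|0\rangle|^2=|\det\Gamma_V|$, where $\Gamma_V$ is the compression of the covariance to $V$.

Consider a matrix element of $\Pi$ between normalized Slater determinants of at most three particles each. Their creation operators involve at most 12 Majorana fields. Let $V_0$ be the space of Majorana fields of $I$ that are orthogonal to these.

The matrix element is the vacuum expectation of $\Pi_{V_0}O$. Here $\|O\|\le1$, and $O$ is built from at most 24 fields orthogonal to $V_0$. Expanding $O$ in monomials gives boundedly many terms $\Pi_V$, with coefficients of modulus at most one.

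Each $V$ differs from the Majorana space of $I$ by boundedly many dimensions. All singular values are at most one, so interlacing gives $|\det\Gamma_V|\le\prod_{\alpha>N_0}\nu_\alpha$. The matrix element is thus $O(D_*)$.

Each vector in (3) is a sum of two orthogonal Slater determinants. This gives the bounds on $Z$ and $F$. The last bound follows from $\nu^{1/2}\le e^{-(1-\nu^2)/4}$. ∎

### 2. Proof of Lemma 2

Since $w_{-x}=-w_x$, we have $|\langle f,d_x\rangle|^2\le|w_x|^2+|w_{x-1}|^2\le n/2$. Since $u_{-x}=u_x$ and $\sum|u_x|^2=1-n$, we have $p_x\le\frac12(|u_x|+|u_{x-1}|)^2\le\frac34(1-n)$. By (4),
$$
\min(n_x,1-n_x)\ge\mu:=\tfrac14\min(n,1-n).
$$

We use the Lieb–Robinson bound [15], with the field removed in the interaction picture. For $t/N$ small, an evolved one-site observable of norm one is within $C(Ct/N)^N$ of an observable supported within distance $N$.

Take $N=\lfloor r/2\rfloor-1$. The neighborhoods of $i$ and $j$ are uncorrelated in $\Psi$. For $t\le c_0r$ and large $r$, the reduced states therefore satisfy
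$$
\|\rho_{ij}-\rho_i\otimes\rho_j\|\lesssim\min(1,t^4)e^{-r/2}.
$$
Under the hypothesis, this norm is at most $\mu^2/2$. Then $X^\pm,Y^\pm\ge\mu^2/2\ge|Z|,|F|$, and (2) vanishes. ∎

### 3. Proof of Lemma 3 and of Eq. (8)

We have $4E=\sum_x\min(|x|,\ell)\|\Gamma_x\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Also
$$
\min(|x|,\ell)=\frac2\pi\int_0^\infty\frac{(1-\cos yx)(1-\cos y\ell)}{y^2}\,dy .
$$
Parseval's identity then gives
$$
E=\frac1{4\pi}\int_0^\infty dy\,\frac{1-\cos y\ell}{y^2}\int\|\Gamma(k+y)-\Gamma(k)\|_2^2.\tag{A1}
$$
The Bloch vector of $\Gamma(k)$ is the $z$ axis rotated by $2\varepsilon t$ about an axis tilted by $\theta$. Hence
$$
\|\Gamma(k+y)-\Gamma(k)\|_2=\sqrt8\,\big|\sin\theta(k)\,\sin\!\big(t[\varepsilon(k+y)-\varepsilon(k)]\big)\big|+O(|\theta(k+y)-\theta(k)|).\tag{A2}
$$

We use an elementary fact. Suppose two monotone phases each run through several periods on an interval, and each derivative varies by a bounded factor. Then both sines are bounded away from zero on half of the interval.

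Apply this on $[k,k+\lambda]$ to $n\pm m_r=\int\sin^2\theta\,\sin^2(\varepsilon t)\,(1\pm\cos kr)$. This gives the first claim.

For the second, fix a regular $k$ and put $\mu=\min(|\varepsilon'|t,\ell)$. Apply the same fact in (A1) on $y\in[100/\mu,200/\mu]$. The error in (A2) is $O(|\sin\theta|/\lambda\mu)$ there, which is negligible. The $y$ integral is therefore $\gtrsim\mu\sin^2\theta$. ∎

In case (a), with $t\ge1$, the right side of (A2) equals
$$
\sqrt8\,|\sin\theta\sin(\varepsilon'ty)|+O(\eta\min(1,y+ty^2)),
$$
and it is $O(\eta\min(1,ty))$. Squaring and inserting this in (A1) gives
$$
E=\tfrac12\int\sin^2\theta\,\min(2|\varepsilon'|t,\ell)+O(\eta^2\sqrt t).\tag{A3}
$$
Replacing $\sin\theta$ by $\delta/\xi$, $|\varepsilon'|$ by $|\sin k|$ and $\ell$ by $r$ costs a relative error $O(\eta)$. This proves (8).

### 4. Proof of Lemma 4

*The case $t/\ell\to\infty$.* Put $y=z/\ell$ in (A1) and fix $q\ne0$. The error in (A2) tends to zero, and the oscillating squared sine tends weakly to $\frac12$ as a function of $z$. Fatou's lemma gives $E\ge(\frac12-o(1))\,\ell\int\sin^2\theta$. Since $\int\sin^2\theta\sim\gamma$, the claim follows.

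*Moments for $t/\ell\to\frac12$.* We show that for each fixed integer $a\ge1$,
$$
\operatorname{tr}(W^*W)^a=2\ell\int|\varepsilon'|\sin^{2a}\theta+o(\gamma\ell).\tag{A4}
$$
At fixed couplings such formulas are due to Fagotti and Calabrese [8]. We check that the formula persists in our limit. Decompose
$$
\Gamma=\bar\Gamma+e^{2i\varepsilon t}M+e^{-2i\varepsilon t}M^*,\qquad\bar\Gamma=\xi\mathsf H/\varepsilon^2 ,
$$
where $M^2=0$ and $\operatorname{tr}(M^*M)^a=\sin^{2a}\theta$.

Since $W=(1-P)(\Gamma-\sigma_z)P$, we have $\|W\|_2^2\lesssim\gamma\ell$. Cut $\Gamma-\sigma_z$ off smoothly at $|q|=\Lambda$. Replace $P$ by a smooth function of $x/\ell$ that differs from it on $\beta\ell$ sites. The change in $W$ has squared Hilbert–Schmidt norm $O((\Lambda^{-1}+\beta)\gamma\ell)$. We may thus make these changes and let $\beta\to0$, $\Lambda\to\infty$ at the end.

Write the smooth function as a Fourier integral of the operators $e^{izx/\ell}$. Each of them shifts $k$ by $z/\ell=o(\gamma)$. Such a shift changes the amplitudes by $o(1)$, and it changes $2\varepsilon t$ by $2\varepsilon'tz/\ell+O(z^2/\gamma\ell)$.

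Up to $o(\gamma\ell)$, the trace is therefore the integral over $x$ and $k$ of the product of symbols, in which the factors $e^{\pm2i\varepsilon t}$ displace $x$ by $2\varepsilon't$ in opposite directions. Terms with a leftover power of $e^{2i\varepsilon t}$ vanish by the Riemann–Lebesgue lemma, because $\gamma t\to\infty$.

Each factor $W$ must move $x$ out of $I$, and each $W^*$ must move it back. So the static part does not contribute, and $M^2=0$ forces $M$ and $M^*$ to alternate. Each of the two orders contributes $\sin^{2a}\theta$ on a set of $x$ of length $\min(2|\varepsilon'|t,\ell)\sim|\varepsilon'|\ell$. This proves (A4).

*Upper bound.* Use $-\ln\nu^2=\sum_a(1-\nu^2)^a/a$. With weights $1/4a$, the limiting main terms of (A4) sum to
$$
-\frac{v\gamma\ell}{\pi}\int_1^\infty\ln(1-y^{-2})\,dy=\kappa\ell ,
$$
where $y=\varepsilon/v\gamma$. Truncate the series at $a_0$ terms. Omitting $N_0$ singular values then costs $O(1)$. Letting $a_0\to\infty$ gives the bound on $D_*$.

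*Lower bound.* We must control the tail $G(x)=\sum_{a>a_0}x^a/a$. The anticommutator $\{\mathsf H,\Gamma\}=2\xi$ does not depend on time, so
$$
\tfrac12\{\bar\Gamma,\Gamma\}=\bar\Gamma^2=\cos^2\theta .
$$
The symbol $\bar\Gamma$ is rational in $e^{ik}$, of bounded degree and with no pole on the unit circle. Hence $(1-P)\bar\Gamma P$ has bounded rank. For $\chi$ supported in $I$ and in its kernel,
$$
\|\bar\Gamma\chi\|^2=\operatorname{Re}\langle\bar\Gamma\chi,\Gamma\chi\rangle=\operatorname{Re}\langle\bar\Gamma\chi,\Gamma_I\chi\rangle,\qquad\text{so}\qquad\|\Gamma_I\chi\|\ge\|\bar\Gamma\chi\|.\tag{A5}
$$
Thus $W^*W\le P\sin^2\theta\,P$ on a subspace of bounded codimension. The function $G$ is increasing and convex. The min–max principle and Jensen's inequality give
$$
\sum_\alpha G(1-\nu_\alpha^2)\le-C\ln\nu_1+2\ell\int G(\sin^2\theta).
$$
We have $G(\sin^2\theta)\le\ln(1+C/q^2)$, which is integrable in $q$. By dominated convergence, the last term is an arbitrarily small multiple of $\gamma\ell$ when $a_0$ is large. With (A4), this gives the bound on $D$. ∎

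### 5. Proof of Lemma 5

The idea is that in the continuum limit at most one eigenvalue is close to zero, and it crosses zero at a definite speed.

*The continuum operator.* On $L^2(\mathbb R;\mathbb C^2)$, with $q=-i\partial_x$, put
$$
\mathsf H_\infty=-q\sigma_z-\sigma_y,\qquad\Gamma^s=e^{is\mathsf H_\infty}\sigma_ze^{-is\mathsf H_\infty}.
$$
The symbol $\Gamma^s-\sigma_z$ is entire of exponential type $2s$, and its norm is at most $2(1+q^2)^{-1/2}$ for real $q$. By the Paley–Wiener theorem, its kernel $\mathcal K$ is supported in $[-2s,2s]$. The $L^2$ norm of $\mathcal K$ is bounded uniformly in $s$.

Let $T$ be the compression of $\Gamma^s$ to $x>0$, and let $W_\infty$ be its block from $x>0$ to $x<0$. Then $1-T^2=W_\infty^*W_\infty$ is compact. The spectrum of $T$ in $(-1,1)$ is therefore discrete, with eigenfunctions supported in $[0,2s]$.

*At most one small eigenvalue.* Here $\bar\Gamma=-q\mathsf H_\infty/(1+q^2)$, and its residue at $q=-i$ has rank one. One linear condition on $\chi$ thus keeps $\bar\Gamma\chi$ supported in $x>0$. Under this condition, (A5) gives $\|T\chi\|\ge\|\bar\Gamma\chi\|$.

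A unit vector supported in $[0,2s]$ has $|\hat\chi(q)|^2\le2s$. At least half its weight therefore lies in $|q|\ge\pi/4s$, so $\|\bar\Gamma\chi\|\ge c/s$. Hence $T$ has at most one eigenvalue in $(-c/s,c/s)$, counted with multiplicity.

*Its speed.* Let $T\chi=\nu\chi$ with $\|\chi\|=1$ and $|\nu|<c/2s$. The function $\mathcal K*\chi$ lies in $H^1(\mathbb R)$ and equals $(\nu-\sigma_z)\chi$ on $x>0$. So $\chi\in H^1(0,\infty)$.

The family $\Gamma^s$ is Lipschitz in norm, with strong derivative $i[\mathsf H_\infty,\Gamma^s]$. The Hellmann–Feynman formula gives
$$
\frac{d\nu}{ds}=i\langle\chi,[\mathsf H_\infty,\sigma_z]\chi\rangle-2\operatorname{Im}\langle\chi,\mathsf H_\infty(\nu-\sigma_z)\chi\rangle_{x>0}=-\chi(0)^*(1-\nu\sigma_z)\chi(0).
$$
In the last step the $\sigma_y$ terms cancel and the rest is a total derivative.

Differentiating the eigenvalue equation in $x$ gives $(T-\nu)\chi'=-\mathcal K\chi(0)$ on $x>0$. The rest of the spectrum is at distance at least $c/2s$ from $\nu$. Hence $\chi'=\alpha\chi+O(s|\chi(0)|)$ in $L^2$, where $\operatorname{Re}\alpha=-|\chi(0)|^2/2$. It follows that
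$$
1=-2\operatorname{Re}\langle x\chi,\chi'\rangle\lesssim s|\chi(0)|^2+s^2|\chi(0)| .
$$
So $|\chi(0)|\gtrsim s^{-2}$ and $-d\nu/ds\gtrsim s^{-4}$.

For small $c'$, an eigenvalue therefore cannot remain in $|\nu|\le c's_0^{-4}$ throughout $[s_0,s_0+1]$. At some $s$ in this interval,
$$
\|W_\infty\|^2\le1-c'^2s_0^{-8}.\tag{A6}
$$

*Finite intervals.* Let $P_{\rm in}$ project on an interval of length at least $2s$, and let $P_{\rm l}$ and $P_{\rm r}$ project on its two sides. Since $P_{\rm l}\Gamma^sP_{\rm r}=0$ and $(\Gamma^s)^2=1$, we have $P_{\rm l}\Gamma^sP_{\rm in}\Gamma^sP_{\rm r}=0$. The two ends decouple, and $\|(1-P_{\rm in})\Gamma^sP_{\rm in}\|\le\|W_\infty\|$.

*Return to the lattice.* Take $t=s/v\gamma$ and $N=\lceil\gamma^{-1/3}\rceil$. Define multipliers on $L^2(\mathbb R;\mathbb C^2)$ by
$$
\mathcal B_+(p)=\Gamma^s(p/\gamma)-\sigma_z,\qquad \mathcal B_-(p)=\sigma_z\mathcal B_+(-p)\sigma_z .
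$$
Their kernels have range $2vt\le\ell$. Map lattice vectors to functions by
$$
(\mathcal J_\pm\chi)(y)=N^{-1}\sum_{x:\ 0\le y-x<N}e^{\mp ik_Fx}\chi_x .
$$
The symbol of $\mathcal J_\pm^*\mathcal J_\pm$ is a Fejér kernel of height one centered at $\pm k_F$. Hence $\sum_\pm\mathcal J_\pm^*\mathcal J_\pm\le1+O(N^{-2})$.

Within $\gamma^{2/3}$ of $k_F$ we have $t\mathsf H=s\mathsf H_\infty+O(\gamma^{1/3}L)$, and the averaging factor of $\mathcal J_+$ has modulus $1-O(\gamma^{2/3})$. The reflected statement holds at $-k_F$. Outside these windows, $\Gamma-\sigma_z$ and $\mathcal B_\pm$ are $O(\gamma^{1/3})$. Thus, in operator norm,
$$
\Gamma-\sigma_z=\sum_\pm\mathcal J_\pm^*\mathcal B_\pm\mathcal J_\pm+O(\gamma^{1/3}L).
$$

The maps $\mathcal J_\pm$ preserve support inside or outside the interval, except in two zones of length $N$. On these zones $\mathcal B_\pm$ has Hilbert–Schmidt norm $O(\sqrt{N\gamma})=O(\gamma^{1/3})$. The Cauchy–Schwarz inequality now gives $\|W\|\le\|W_\infty\|+O(\gamma^{1/3}L)$. By (A6), $\nu_1^2=1-\|W\|^2\gtrsim L^{-8}$. ∎
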